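\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\1}{\mathbf{1}}

\title{Branching with selection and cooperative reproduction: Convergence to traveling waves and critical mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_tu=\partial_x^2u+u^k$ on a half-line whose endpoint moves so as to keep the mass constant. We find a comparison principle for this problem and use it to prove predictions of Vilk and Meerson. For $1<k<3$, solutions converge to a unique traveling wave. For $k=3$, a sharp critical mass separates self-similar spreading from collapse in finite time, and the collapse does not obey the self-similar rate.
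\end{abstract}

\section{Introduction}

This paper is about the long-time behavior of the free boundary problem
\begin{equation}\label{eq:basic}
\begin{gathered}
\partial_tu=\partial_x^2u+u^k\quad\text{for } x>X(t),\qquad u=0\quad\text{for } x\le X(t),\\
\int_\R u(t,x)\,dx=M .
\end{gathered}
\end{equation}
Here $k>1$ and $M>0$ are given, and the unknowns are the density $u\ge0$ and the boundary $X$.

For $k=1$, \eqref{eq:basic} is the hydrodynamic limit of branching Brownian motion with selection, the $N$-BBM \cite{DFPS,BBP}. For integer $k\ge2$, it was derived formally by Vilk and Meerson \cite{VM}. It then describes random walkers which reproduce cooperatively, $kA\to(k+1)A$, the leftmost walker being removed at each birth. Their equation $\partial_tu=D\partial_x^2u+\gamma u^k$ with unit mass reduces to \eqref{eq:basic} with $M=(\gamma/D)^{1/(k-1)}$. From scaling and numerics, they predicted that for $k=2$ solutions approach a unique traveling wave. For $k=3$, they predicted self-similar spreading below a critical mass and collapse in finite time above it. We prove these statements.

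We write $\|\cdot\|$ for the supremum norm. Let $\PP_n$ be the set of nonzero functions $0\le f\in L^1(\R)\cap L^\infty(\R)$ such that $\R$ splits into $2n$ consecutive intervals (possibly empty) on which $f$ is alternately nondecreasing and nonincreasing. We set $\PP:=\bigcup_n\PP_n$ and call the elements of $\PP_1$ unimodal. For a density $u$, denote
\[
U(t,x):=\int_x^\infty u(t,y)\,dy,\qquad R(t,x):=\int_x^\infty u(t,y)^k\,dy .
\]

\begin{definition}\label{def:sol}
A solution to \eqref{eq:basic} on $[0,T)$ is a function $u\in C([0,T);L^1(\R))$ of mass $M$, with values in some $\PP_n$ and with $\|u(t)\|$ locally bounded, such that
\begin{equation}\label{eq:weak}
\partial_tu-\partial_x^2u=u^k-\mu
\end{equation}
in distributions, where $\mu\ge0$ is a Radon measure with $\mu(\{U<M\})=0$. Its boundary is $X(t):=\sup\{x\mid U(t,x)=M\}$. A traveling wave is a solution of the form $V(x-ct)$.
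\end{definition}

For a classical solution, $\mu=\partial_xu(t,X(t)+)\,\delta_{X(t)}\,dt$. The scaling
\begin{equation}\label{eq:scaling}
u^\la(t,x):=\la^{2/(k-1)}u(\la^2t,\la x)
\end{equation}
maps solutions to solutions and multiplies the mass by $\la^{(3-k)/(k-1)}$.

\begin{theorem}\label{thm:exist}
Let $k>1$.
\begin{enumerate}[label=\arabic*)]
\item Each $u_0\in\PP$ generates a unique maximal solution $u$ on an interval $[0,T)$. It is continuous for $t>0$. If $T<\infty$, then $\|u(t)\|\to\infty$ as $t\to T$.
\item There is exactly one continuous function $W$ which vanishes on $(-\infty,0]$, is positive on $(0,\infty)$, solves $W''+W'+W^k=0$ there, and decays exponentially. For each $c>0$, the profile $W_c(x):=c^{2/(k-1)}W(cx)$ defines a traveling wave of speed $c$ and of mass
\begin{equation}\label{eq:mass}
M_*\,c^{(3-k)/(k-1)},\qquad M_*:=\int_\R W\,dx .
\end{equation}
Every traveling wave is of this form, up to a shift, provided that $k\ge2$ or that its profile decays exponentially.
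\end{enumerate}
\end{theorem}

To study large times, we assume that there exist $x_0\le x_1<x_2$ and $\kappa>0$ such that
\begin{equation}\label{as:steep}\tag{A}
\begin{gathered}
u_0=0\ \text{on }(-\infty,x_0),\qquad u_0(x)-\kappa x\ \text{is nondecreasing on }(x_0,x_1),\\
u_0\ge\kappa\ \text{on }(x_1,x_2),\qquad e^{\kappa x}u_0(x)\ \text{is nonincreasing on }(x_2,\infty).
\end{gathered}
\end{equation}
Thus $u_0$ starts with a jump or with a positive slope, stays positive on an interval, and then either vanishes or decays at least exponentially. It may have any finite number of maxima, and no closeness to a wave is required.

Our first main result covers, in particular, binary reproduction.

\begin{theorem}\label{thm:sub}
Let $1<k<3$, let $u_0\in\PP$ have mass $M$ and satisfy \eqref{as:steep}, and set $c:=(M/M_*)^{(k-1)/(3-k)}$. Then the solution is global and bounded, and, as $t\to\infty$,
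\[
u(t,X(t)+\cdot)\to W_c\quad\text{in }L^1(\R)\cap L^\infty(\R),\qquad X(t+s)-X(t)\to cs,
\]
the latter locally uniformly in $s\ge0$. In particular, $X(t)/t\to c$.
\end{theorem}

For $k=2$, the speed in the original units is $\gamma/M_*$, which does not depend on $D$. The numerical value found in \cite{VM} is $1/M_*\approx0.43$.

For $k=3$, all waves have the same mass $M_*$; numerically, $M_*^2\approx7.089$ \cite{VM}. The second main result identifies this mass as the exact threshold.

\begin{theorem}\label{thm:crit}
Let $k=3$, and let $u_0\in\PP$ have mass $M$.
\begin{enumerate}[label=\arabic*)]
\item Let $M<M_*$. There exists a continuous $F\in\PP_1$ of mass $M$, depending on $M$ only and supported on a half-line $[y_M,\infty)$, such that $t^{-1/2}F(x/\sqrt t)$ solves \eqref{eq:basic} for $t>0$. The solution $u$ is global, and $\|u(t)\|\le\|F\|\,t^{-1/2}$. Under \eqref{as:steep}, as $t\to\infty$,
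\[
\sqrt t\,u(t,\sqrt t\,\cdot)\to F\quad\text{in }L^1(\R)\cap L^\infty(\R),\qquad X(t)/\sqrt t\to y_M .
\]
\item Let $M=M_*$ and let \eqref{as:steep} hold. Then $\inf_t\|u(t)\|>0$. If, in addition, $u_0$ is Lipschitz and $u_0'\ge-Cu_0$ for some $C$, then $u$ is global and bounded, and its orbit is relatively compact in $L^1(\R)$ up to shifts.
\item Let $M>M_*$ and let \eqref{as:steep} hold. Then $T<\infty$, and
\begin{equation}\label{eq:typeII}
\limsup_{t\to T}\sqrt{T-t}\,\|u(t)\|=\infty .
\end{equation}
\end{enumerate}
\end{theorem}

In \cite{VM}, the collapse is described by a self-similar ansatz with $\|u(t)\|\asymp(T-t)^{-1/2}$. The authors note that its profile has infinite mass, and they ask for a full description. By \eqref{eq:typeII}, that rate cannot be exact. For $k>3$, they report spreading and no waves. Theorem~\ref{thm:exist} shows that a wave exists for every mass, and Proposition~\ref{prop:unstable} shows that it is unstable.

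We do not prove convergence to a single wave for $k=3$ and $M=M_*$, nor convergence of $X(t)-ct$ in Theorem~\ref{thm:sub}. The exact blow-up rate and the derivation of \eqref{eq:basic} from particles are not addressed either.

For $k=1$, global existence was proved in \cite{BBP}, and convergence to the minimal wave in \cite{BPT}. In that case $R=U$, so $U$ solves a local problem with a maximum principle. For $k>1$, the source $R$ is a nonlocal function of $U$, and we know of no earlier rigorous results. Our main tool is an order which expresses that one density is more peaked than another (Definition~\ref{def:order}). By convexity, the more peaked density produces more offspring, so it loses more mass at the boundary. This is exactly what is needed for the removal to respect the order.

Comparison by sign changes, and the use of a steepest datum to produce a monotone solution, go back to \cite{KPP}; for $k=1$ they are used in \cite{BPT}. The approximation which alternates free evolution with cutting comes from \cite{DFPS}, and Definition~\ref{def:sol} is close to the weak formulation of \cite{Atar}.

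Section~\ref{sec:comp} contains the proof of Theorem~\ref{thm:exist} and the comparison principle. Theorem~\ref{thm:sub} is proved in Section~\ref{sec:conv}, and Theorem~\ref{thm:crit} in Section~\ref{sec:crit}.

\section{Solutions and comparison principle}\label{sec:comp}

\subsection{Properties of solutions}

Let $H_t$ be the heat semigroup, and let $e_\nu(x):=\nu e^{-\nu x}\1_{x>0}$ for $\nu>0$. We say that $z\in L^1(\R)$ has a \emph{dip} if there are sets $E_1<E_2<E_3$ of positive measure such that $z>0$ on $E_1\cup E_3$ and $z<0$ on $E_2$. The absence of dips is preserved by limits in $L^1$.

The heat kernel and $e_\nu$ are totally positive. Hence convolution with either of them does not increase the number of sign changes of a finite signed measure, and if that number is unchanged, then so is the order of the signs \cite[Chapter~5, Theorem~3.1]{Kar}. It follows that these convolutions preserve the absence of dips. Applying the same fact to derivatives, we see that they preserve $\PP_n$.

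\begin{lemma}\label{lem:prop}
Let $u$ be a solution on $[0,T]$ of mass $M$, with values in $\PP_n$ and with $u\le\Lambda$.
\begin{enumerate}[label=\textnormal{(P\arabic*)}]
\item\label{P1} For $s<t$, we have $u(t)\le e^{\Lambda^{k-1}(t-s)}H_{t-s}u(s)$ and $U(t)\ge H_{t-s}U(s)$.
\item\label{P2} For $t_0>0$, the function $u$ is H\"older continuous on $[t_0,T]\times\R$, with a norm bounded in terms of $t_0,\Lambda,M,k$.
\item\label{P3} If $\tilde u$ is another such solution, then, with $C=C(n,\Lambda,k)$,
\[
\|R(t)-\tilde R(t)\|\le C\|U(t)-\tilde U(t)\|\le Ce^{Ct}\|U(0)-\tilde U(0)\|.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Test \eqref{eq:weak} with cut-off functions increasing to $1$ in $x$. Since the mass is constant, we get $\mu=\mu_t\,dt$ with $\mu_t(\R)=\int u(t)^k\,dx\le\Lambda^{k-1}M$. So the right-hand side of \eqref{eq:weak} has bounded total variation at each time, and Duhamel's formula gives \ref{P2}. Since $\mu\ge0$, it also gives the first part of \ref{P1}.

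Integration in $x$ yields
\begin{equation}\label{eq:U}
\partial_tU-\partial_x^2U=R-\mu_t([x,\infty)),
\end{equation}
and the last term vanishes on the open set $\{U<M\}$. This set contains $\{U<H_{t-s}U(s)\}$, so the maximum principle gives the second part of \ref{P1}.

To prove \ref{P3}, write $u^k-\tilde u^k=b\,(u-\tilde u)$, where $b:=k\int_0^1(\theta u+(1-\theta)\tilde u)^{k-1}d\theta$. With $q:=\min\{1,k-1\}$, the total variation of $b(t,\cdot)$ is at most a constant times the sum of those of $u^q$ and $\tilde u^q$. Each of these is at most $2n\Lambda^q$. An integration by parts now gives $\|R-\tilde R\|\le C\|Z\|$, where $Z:=U-\tilde U$. On $\{Z>0\}$ we have $\tilde U<M$, so \eqref{eq:U} implies $\partial_tZ-\partial_x^2Z\le C\|Z(t)\|$ there. The same holds for $-Z$. As $Z$ is continuous and vanishes at infinity, the maximum principle and Gronwall's inequality complete the proof.
\end{proof}

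\begin{proof}[Proof of Theorem~\ref{thm:exist}, statement 1]
Uniqueness and continuity follow from Lemma~\ref{lem:prop}. Let
\[
\Phi_t(\xi):=\xi\bigl(1-(k-1)t\,\xi^{k-1}\bigr)^{-1/(k-1)}
\]
be the flow of $\dot\xi=\xi^k$, and take $T$ smaller than the blow-up time of $\Phi_t(\|u_0\|)$. For $\delta>0$ and $j\ge1$, define
\begin{equation}\label{eq:scheme}
\bar u_j:=H_\delta u_{j-1},\qquad \hat u_j:=\Phi_\delta(\bar u_j),\qquad u_j:=\hat u_j\1_{(p_j,\infty)},
\end{equation}
where $p_j$ is determined by $\int u_j\,dx=M$. Set $u^\delta(t):=H_{t-j\delta}u_j$ for $j\delta\le t<(j+1)\delta$.

All three operations preserve $\PP_n$. On $[0,T]$ we have $\|u^\delta(t)\|\le\Phi_t(\|u_0\|)$ and $u^\delta(t)\le CH_tu_0$. At time $j\delta$, the function $u^\delta$ gains $\hat u_j-\bar u_j=\delta(1+O(\delta))\bar u_j^k$ and loses $\hat u_j-u_j\ge0$. Both terms have integral $O(\delta)$, and the loss is supported in $\{U^\delta=M\}$. Since $u^\delta(t)$ has bounded variation, Duhamel's formula gives
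\[
\|u^\delta(t)-u^\delta(s)\|_{L^1}\le C\bigl(\sqrt{|t-s|}+\delta\bigr).
\]
By the theorems of Helly and Arzel\`a--Ascoli, a subsequence of $u^\delta$ converges in $L^1$, uniformly on $[0,T]$, and the losses converge vaguely to a measure $\mu\ge0$. Since $U^\delta\to U$ uniformly, $\mu(\{U<M\})=0$. So the limit is a solution. By uniqueness, the whole family converges, and
\begin{equation}\label{eq:ode}
\|u(t)\|\le\Phi_t(\|u_0\|).
\end{equation}
The existence time depends on $\|u_0\|$ only, which gives the blow-up alternative.
\end{proof}

\begin{lemma}\label{lem:limit}
Let $u_j$ be uniformly bounded solutions on $[0,T]$, with the same mass and with values in the same $\PP_n$. Suppose that $u_j(0)\to w_0$ in $L^1$. Then the solution $w$ with datum $w_0$ exists on $[0,T]$, and $u_j(t)\to w(t)$ in $L^1\cap L^\infty$ for $t>0$. If the boundary $X_w$ of $w$ is finite and continuous, then the boundaries $X_j$ of $u_j$ converge to $X_w$ locally uniformly on $(0,T]$.
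\end{lemma}

\begin{proof}
As long as $w$ exists, \ref{P3} shows that $U_j$ and $R_j$ converge uniformly to the corresponding functions for $w$. By \ref{P2} and the equality of masses, $u_j(t)\to w(t)$ in $L^1\cap L^\infty$. So $w$ inherits the bound on $u_j$ and exists on $[0,T]$.

If $x>X_w(t)$, then $U_j(t,x)<M$ for large $j$, that is, $X_j(t)<x$. For the opposite bound we use the nondegeneracy argument for obstacle problems \cite{Caf}. Let $x_*<X_w(t_*)$, and choose a cylinder $\mathcal C:=[t_*-r^2,t_*]\times[x_*-r,x_*+r]$ to the left of $X_w$. On $\mathcal C$, we have $Z_j:=M-U_j\to0$ uniformly, and $R_j\ge\rho>0$ for large $j$. By \eqref{eq:U}, the function
\[
Z_j-\tfrac\rho3\bigl((x-x_*)^2+t_*-t\bigr)
\]
is a subsolution to the heat equation on $\mathcal C\cap\{Z_j>0\}$. If $Z_j(t_*,x_*)>0$, then $Z_j\ge\rho r^2/3$ somewhere on the parabolic boundary of $\mathcal C$, which is impossible for large $j$. Hence $X_j(t_*)\ge x_*$. Both arguments are locally uniform in time.
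\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}, statement 2]
Let $V(x-ct)$ be a traveling wave. Its boundary is finite, since otherwise $\mu=0$ and the mass would grow. After a shift, $V$ vanishes on $(-\infty,0]$ and is a positive solution to $V''+cV'+V^k=0$ on $(0,\infty)$. Every critical point there is a strict maximum, so $V$ is unimodal. Integration gives
\begin{equation}\label{eq:wave}
V'+cV=\int_x^\infty V^k\,dy .
\end{equation}
Evaluating this where $V'\le0$, we get $c>0$. If $k\ge2$, the right-hand side is at most $V^{k-1}\int_x^\infty V\,dy=o(V)$ as $x\to\infty$, so $V$ decays exponentially.

Suppose now that $V$ decays exponentially. By \eqref{eq:scaling}, we may take $c=1$. The function $G:=e^xV$ is increasing, and $G'=e^x\int_x^\infty V^k\,dy$. So a bound $V=O(e^{-\beta x})$ with $k\beta\neq1$ improves to $V=O(e^{-\min\{k\beta,1\}x})$. After finitely many steps we see that $G$ has a finite positive limit. A shift makes this limit $1$, and then
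\begin{equation}\label{eq:volt}
G(x)=1-\int_x^\infty e^z\int_z^\infty e^{-k\zeta}G(\zeta)^k\,d\zeta\,dz .
\end{equation}
By contraction, \eqref{eq:volt} has exactly one bounded positive solution near $+\infty$. This proves uniqueness.

For existence, continue this solution to the left. As long as $V=e^{-x}G$ is positive, it is at most $e^{-x}$. If $V'>0$ at some point, then $V$ is concave to the left of that point and reaches zero. Otherwise $V'\le0$ and $V>0$ on $\R$. Then $S:=\int_x^\infty V^k\,dy$ satisfies $S\le V$ and $-S'\ge S^k$, so it blows up at a finite point, a contradiction. Hence $V$ has a last zero, which we shift to the origin. By \eqref{eq:wave}, the resulting function satisfies $W'(0+)=\int W^k\,dx>0$, so $W(x-t)$ is a solution. The rest follows from \eqref{eq:scaling}.
\end{proof}

We note that $W$ is Lipschitz and unimodal, satisfies \eqref{as:steep}, and, by \eqref{eq:wave}, obeys $W'\ge-W$.

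\subsection{Properties of the order}

We write $v_a:=v(\cdot-a)$ for shifts in this subsection.

\begin{definition}\label{def:order}
For $u,v\in\PP$, we write $u\succeq v$ (or $v\preceq u$) if $\int u\,dx\ge\int v\,dx$ and $u-v_a$ has no dip for any $a\in\R$.
\end{definition}

This relation is invariant under separate shifts of $u$ and $v$, and it is preserved by limits in $L^1$. Transitivity will not be used.

\begin{lemma}\label{lem:order}
Let $u,v\in\PP$ be continuous, let one of them be unimodal, and let $u\succeq v$.
\begin{enumerate}[label=\textnormal{(O\arabic*)}]
\item\label{O1} $\|u\|\ge\|v\|$.
\item\label{O2} For $0<h<\|v\|$, the set $\{u>h\}$ is an interval $(\alpha,\beta)$. For each $z$ with $v(z)>h$,
\[
u(\alpha-y)\le v(z-y),\qquad u(\beta+y)\le v(z+y),\qquad y\ge0 .
\]
\item\label{O3} $\int g(u)\,dx\ge\int g(v)\,dx$ for each convex $g$ with $g(0)=g'(0)=0$.
\item\label{O4} If also $v\succeq u$, then $u$ is a shift of $v$.
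\item\label{O5} For a fixed unimodal $v$, any family of such $u\in\PP_n$ with a common mass and a common bound is relatively compact in $L^1$ up to shifts.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u\le v_a$ for some $a$, then $u=v_a$ by the mass condition, and \ref{O1}--\ref{O4} are clear. Assume that there is no such $a$.

Let $J$ be an interval, and let $\zeta:J\to\R$ be continuous with $u(\zeta(a))<v_a(\zeta(a))$. Set
\[
J_-:=\{a\in J\mid u\le v_a\text{ on }(-\infty,\zeta(a)]\},\quad
J_+:=\{a\in J\mid u\le v_a\text{ on }[\zeta(a),\infty)\}.
\]
These sets are closed in $J$. They cover $J$ because there are no dips, and they are disjoint by our assumption. Therefore,
\begin{equation}\label{eq:sweep}
J=J_-\quad\text{or}\quad J=J_+ .
\end{equation}

If \ref{O1} fails, take $J=\R$ and $\zeta(a)=z+a$, where $v(z)=\|v\|$. Large positive $a$ are not in $J_-$, and large negative $a$ are not in $J_+$. This contradicts \eqref{eq:sweep}.

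For \ref{O2}, let $\alpha:=\inf\{u>h\}$ and $\beta:=\sup\{u>h\}$. Take $J=(-\infty,\alpha-z]$ and $\zeta(a)=z+a$. Large negative $a$ are not in $J_+$, so $\alpha-z\in J_-$. This is the first inequality, and the second is symmetric. It remains to show that $\{u>h\}$ is an interval when $v$ is unimodal. Let $\{v>h\}=(p,q)$, and suppose that $y_1<y_2<y_3$ with $u(y_2)\le h<\min\{u(y_1),u(y_3)\}$. Take $J=(y_2-q,y_2-p)$ and $\zeta\equiv y_2$. Near the right end of $J$ we have $v_a(y_1)\le h$, so $a\notin J_-$. Near the left end we have $v_a(y_3)\le h$, so $a\notin J_+$. This contradicts \eqref{eq:sweep}.

For \ref{O3}, set $\Delta(h):=\int\min\{u,h\}\,dx-\int\min\{v,h\}\,dx$, so that $\Delta'(h)=|\{u>h\}|-|\{v>h\}|$. Let $z$ in \ref{O2} tend to the infimum of $\{v>h\}$ in the first inequality, and to the supremum in the second. Integrating in $y$, we get
\[
\int_{\{u\le h\}}u\,dx\le\int_{\{v\le h\}}v\,dx ,
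\]
that is, $\Delta(h)\le h\Delta'(h)$ for $h<\|v\|$. For $h\ge\|v\|$, clearly $\Delta'\ge0$. So $\Delta$ is nondecreasing once it is positive. Since $\Delta(\infty)\ge0$, it follows that $\Delta(h)\le\Delta(\infty)$ for all $h$. This means that $\int(u-h)_+\,dx\ge\int(v-h)_+\,dx$, and integration against $g''(dh)$ gives \ref{O3}.

In \ref{O4}, the masses are equal and $u-v_a$ changes sign at most once. So $x\mapsto\int_x^\infty(u-v_a)\,dy$ has a constant sign for each $a$. The sets of $a$ for which it is nonnegative, respectively nonpositive, are closed and nonempty, and they cover $\R$. At a common point, $u=v_a$.

Finally, apply \ref{O2} with $h=\|v\|/2$. We have $\beta-\alpha\le h^{-1}\int u\,dx$, and outside $(\alpha,\beta)$ the function $u$ is dominated by the tails of $v$. Helly's theorem gives \ref{O5}.
\end{proof}

\begin{theorem}[Comparison principle]\label{thm:comp}
Let $u_0,v_0\in\PP$, let one of them be unimodal, and let $u_0\succeq v_0$. Then the corresponding solutions satisfy $u(t)\succeq v(t)$ as long as both exist.
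\end{theorem}

\begin{proof}
It suffices to show that one step of \eqref{eq:scheme} preserves the order. We omit the index $j$.

The heat flow preserves masses, unimodality and the absence of dips, so $\bar u\succeq\bar v$. These functions are continuous and positive. Since $\Phi_\delta$ is increasing, $\hat u-\hat v_a$ has no dip for any $a$. The function $\Phi_\delta(\xi)-\xi$ is convex on the relevant range and vanishes at $0$ together with its derivative. So \ref{O3} gives $\int(\hat u-\bar u)\,dx\ge\int(\hat v-\bar v)\,dx$.

Fix $a$, and let $p$ and $q$ be the cutting points of $\hat u$ and $\hat v_a$. The removed mass equals the gained mass, so
\begin{equation}\label{eq:removed}
\int_{-\infty}^p\hat u\,dx\ge\int_{-\infty}^q\hat v_a\,dx .
\end{equation}
Suppose that $\hat u\1_{(p,\infty)}-\hat v_a\1_{(q,\infty)}$ has the signs $+,-,+$ at points $y_1<y_2<y_3$. Then $y_1>p$ and $y_2>q$. If $q\le p$, these points form a dip of $\hat u-\hat v_a$, which is impossible. If $q>p$, then $\hat u-\hat v_a$ is negative at $y_2$ and positive at $y_3$. Having no dip, it is nonpositive on $(-\infty,y_2)$. Hence
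\[
\int_{-\infty}^p\hat u\,dx\le\int_{-\infty}^p\hat v_a\,dx<\int_{-\infty}^q\hat v_a\,dx,
\]
which contradicts \eqref{eq:removed}.
\end{proof}

Assumption \eqref{as:steep} enters through the next statement only.

\begin{lemma}\label{lem:steep}
Let $u_0$ satisfy \eqref{as:steep}. Let $v\in\PP$ be Lipschitz, with $v\le\kappa$, $-\kappa v\le v'\le\kappa$ and $\int v\,dx\le\int u_0\,dx$. Then $u_0\succeq v$.
\end{lemma}

\begin{proof}
The conditions on $v$ are shift invariant, so it is enough to consider $u_0-v$. This function is nonpositive to the left of $x_0$, nondecreasing on $(x_0,x_1)$, and nonnegative on $(x_1,x_2)$. On $(x_2,\infty)$, the function $e^{\kappa x}(u_0-v)$ is nonincreasing. So there is no dip.
\end{proof}

In particular, \eqref{as:steep} implies $u_0\succeq W_c$ for all small $c$, provided that $k<3$, or that $k=3$ and $M\ge M_*$.

\section{Convergence to the traveling wave}\label{sec:conv}

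We first construct solutions which increase in the order. Let $c>0$ be such that $\int W_c\,dx\le M$. Insert a plateau at the maximum of $W_c$, that is, set
\begin{equation}\label{eq:plateau}
P:=\max_{0\le b\le L}W_c(\cdot-b),
\end{equation}
where $L\ge0$ is chosen so that $P$ has mass $M$.

\begin{lemma}\label{lem:plateau}
If $f\in\PP$ has mass $M$ and $f\succeq W_c$, then $f\succeq P$. The solution $v$ with datum $P$ satisfies $v(t)\succeq W_c$ and $v(t+h)\succeq v(t)$ for all $t,h\ge0$ in its interval of existence.
\end{lemma}

\begin{proof}
Suppose that $f-P(\cdot-a)$ has a dip $E_1<E_2<E_3$. For some $b\in[0,L]$, we have $f<W_c(\cdot-a-b)$ on a part of $E_2$ of positive measure. On $E_1\cup E_3$, we have $f>P(\cdot-a)\ge W_c(\cdot-a-b)$. This contradicts $f\succeq W_c$.

Next, $P-W_c(\cdot-a)$ is nonnegative for $0\le a\le L$. Let $a>L$, and let $m$ be the maximum point of $W_c$. Then this difference is nonnegative up to $m+L$, nonincreasing on $[m+L,m+a]$, and nonpositive afterwards. The case $a<0$ is symmetric. So $P\succeq W_c$. Theorem~\ref{thm:comp} gives $v(h)\succeq W_c$, hence $v(h)\succeq P$. A second application gives $v(t+h)\succeq v(t)$.
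\end{proof}

\begin{lemma}\label{lem:mono}
Let $v$ be a global, bounded and unimodal solution such that $v(t)\succeq g$ for $t\ge1$, where $g\in\PP_1$ is continuous. Suppose that, for some $h_0\ge0$, either $v(t+h)\succeq v(t)$ for all $t\ge0$, $h\ge h_0$, or $v(t+h)\preceq v(t)$ for all such $t,h$. Then suitable shifts of $v(t)$ converge in $L^1\cap L^\infty$, as $t\to\infty$, to the profile of a traveling wave of the same mass.
\end{lemma}

\begin{proof}
By \ref{O5} and \ref{P2}, the orbit for $t\ge1$ is relatively compact in $L^1\cap L^\infty$ up to shifts, and its limit points are continuous. Let $V$ and $\tilde V$ be limits along two sequences of times tending to infinity. Each term of either sequence is followed by arbitrarily late terms of the other. So $V\succeq\tilde V$ and $\tilde V\succeq V$, and, by \ref{O4}, the limit is unique up to a shift.

By Lemma~\ref{lem:limit}, the solution with datum $V$ consists of such limits, so it has the form $V(x-Y(t))$. The function $Y$ is continuous, and it is additive by uniqueness of solutions. Hence it is linear.
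\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sub}]
\textit{Step 1. A bound for solutions of mass $M$.} Let the datum be bounded by $\Lambda$, and define $s$ by $\Phi_s(\Lambda)=2\Lambda$. Then $s$ is a constant multiple of $\Lambda^{1-k}$. If $u\le2\Lambda$ on $[t-s,t]$, then \ref{P1} gives
\[
\|u(t)\|\le e^{(2\Lambda)^{k-1}s}(4\pi s)^{-1/2}M=C_kM\Lambda^{(k-1)/2}.
\]
Since $k<3$, the right-hand side is at most $\Lambda$ if $\Lambda\ge\Lambda_0(M)$. For such $\Lambda$, we apply this estimate and \eqref{eq:ode} on consecutive intervals of length $s$. It follows that the solution is global, that $u\le2\Lambda$, and that
\begin{equation}\label{eq:bound}
\|u(t)\|\le\Lambda,\qquad t\ge s .
\end{equation}

\textit{Step 2. Barriers.} Choose $c_0$ so small that $u_0\succeq W_{c_0}$. Let $v$ be the solution with the datum \eqref{eq:plateau} built from $W_{c_0}$. Take $\Lambda\ge\max\{\Lambda_0,\|u_0\|,\|W_{c_0}\|\}$, and let $w$ be the solution with the datum $B:=\Lambda\1_{(0,M/\Lambda)}$. Clearly, $B\succeq f$ for each $f\in\PP$ with $f\le\Lambda$ and with mass at most $M$. So, by \eqref{eq:bound}, Theorem~\ref{thm:comp} and Lemma~\ref{lem:plateau},
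\[
v(t)\preceq u(t)\preceq w(t),\qquad w(t+h)\preceq w(t)\quad\text{for }h\ge s,
\]
and each of $v(t)$, $u(t)$, $w(t)$ is $\succeq W_{c_0}$.

By Lemma~\ref{lem:mono}, both $v$ and $w$ converge, up to shifts, to wave profiles of mass $M$. These profiles are $\succeq W_{c_0}$, so they decay exponentially by \ref{O2}. By Theorem~\ref{thm:exist}, both are shifts of $W_c$, where $c$ is determined by \eqref{eq:mass}.

\textit{Step 3. Conclusion.} By \ref{O5} and \ref{P2}, the orbit of $u$ for $t\ge1$ is relatively compact in $L^1\cap L^\infty$ up to shifts. Each limit point $V$ at infinite time satisfies $W_c\preceq V\preceq W_c$, so it is a shift of $W_c$ by \ref{O4}. Thus $u(t-1,a(t)+\cdot)\to W_c$ for some $a(t)$. We apply Lemma~\ref{lem:limit} to the solutions with these data. It gives $u(t,a(t)+\cdot)\to W_c(\cdot-c)$, and $X(t+\tau)-a(t)\to c(1+\tau)$ locally uniformly in $\tau\ge0$. The statement follows.
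\end{proof}

The same barrier explains why no waves are observed for $k>3$.

\begin{proposition}\label{prop:unstable}
Let $k>3$ and $c>0$. There exist data with the same mass as $W_c$, arbitrarily close to $W_c$ in $L^1\cap L^\infty$, whose solutions are unbounded.
\end{proposition}

\begin{proof}
For $c'>c$, the profile $W_{c'}$ is higher than $W_c$ and has a smaller mass. Build $P$ from $W_{c'}$, with the mass of $W_c$. Then $P\to W_c$ as $c'\downarrow c$. If the solution with datum $P$ were bounded, then, by Lemmas~\ref{lem:plateau} and~\ref{lem:mono}, it would converge up to shifts to the only wave of this mass. We would get $W_c\succeq W_{c'}$, which contradicts \ref{O1}.
\end{proof}

\section{Spreading and collapse}\label{sec:crit}

In this section $k=3$, so that the scaling \eqref{eq:scaling} preserves the mass.

\subsection{Masses up to the critical one}

\begin{proposition}\label{prop:ss}
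For each $M\in(0,M_*)$, there exists a continuous $F\in\PP_1$ of mass $M$, supported on a half-line and satisfying \eqref{as:steep}, such that $\mathcal F(t,x):=t^{-1/2}F(x/\sqrt t)$ is a solution for $t>0$.
\end{proposition}

\begin{proof}
It suffices to find $F$ of mass $M$ which vanishes on $(-\infty,y_0]$, is positive on $(y_0,\infty)$, and solves there
\begin{equation}\label{eq:ss}
F'+\frac y2F=\int_y^\infty F^3\,dz .
\end{equation}
Indeed, then $F''+\frac y2F'+\frac12F+F^3=0$ and $F'(y_0+)=\int F^3\,dy>0$, so $\mathcal F$ is a solution. Each critical point of $F$ in $(y_0,\infty)$ is a strict maximum, and $F'\le-F$ for large $y$. So $F$ is unimodal and satisfies \eqref{as:steep}.

For $A>0$, put $F=e^{-y^2/4}G$, where
\[
G(y)=A-\int_y^\infty e^{z^2/4}\int_z^\infty e^{-3\zeta^2/4}G(\zeta)^3\,d\zeta\,dz .
\]
Near $+\infty$ this equation is solved by contraction, and $G$ depends continuously on $A$. We continue $G$ to the left. It is increasing and at most $A$ as long as it is positive. Since $e^{z^2/4}$ is not integrable at $-\infty$, it vanishes at a finite point $y_0$, and this zero is simple. Hence the mass of $F\1_{(y_0,\infty)}$ is continuous in $A$. It is at most $2\sqrt\pi A$, so it tends to $0$ as $A\to0$.

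Let $A\to\infty$, and define the large number $c$ by $ce^{c^2}=A$. By \eqref{eq:ss}, the function $V(x):=c^{-1}F(2c+x/c)$ satisfies
\[
V'+\Bigl(1+\frac x{2c^2}\Bigr)V=\int_x^\infty V^3\,dz,\qquad \lim_{x\to\infty}e^{x+x^2/(4c^2)}V(x)=1 .
\]
So $e^{x+x^2/(4c^2)}V$ solves \eqref{eq:volt} with the exponents $z$ and $\zeta$ replaced by $z+z^2/(4c^2)$ and $\zeta+\zeta^2/(4c^2)$. For $z\ge0$, the kernel of this equation is dominated by that of \eqref{eq:volt}. Therefore $V$ converges to a shift of $W$, first near $+\infty$ and then, by the differential equation, up to the simple zero of the limit. Since $V\le e^{-x}$, the mass tends to $M_*$. The intermediate value theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:crit}, statements 1 and 2]
We will use two observations. First, if $f$ satisfies \eqref{as:steep} with a constant $\kappa$, then, for $\la\ge1$, the function $\la f(\la\,\cdot)$ satisfies it with $\la\kappa$. Second, for $f\in\PP_n$, the function $g:=f*e_\nu\in\PP_n$ has the same mass and obeys $g\le\|f\|$ and $-\nu g\le g'\le\nu\|f\|$. Moreover, $g\to f$ in $L^1$ as $\nu\to\infty$.

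\textit{Step 1. Upper bound.} Let $M<M_*$, and let $u^{(\nu)}$ be the solution with datum $u_0*e_\nu$. By Lemma~\ref{lem:steep}, $\mathcal F(\eps)\succeq u_0*e_\nu$ for all small $\eps$. We apply Theorem~\ref{thm:comp} and let $\eps\to0$, which gives $u^{(\nu)}(t)\preceq\mathcal F(t)$. By \ref{O1} and \eqref{eq:ode}, the solutions $u^{(\nu)}$ are global and uniformly bounded. Lemma~\ref{lem:limit} now shows that $u$ is global and that
\begin{equation}\label{eq:upper}
u(t)\preceq\mathcal F(t),\qquad\|u(t)\|\le\|F\|\,t^{-1/2},\qquad t>0 .
\end{equation}

\textit{Step 2. Lower bound.} Let \eqref{as:steep} hold, and let $v_{\eps,\nu}$ be the solution with the unimodal datum $\mathcal F(\eps)*e_\nu$. For large $\la$, Lemma~\ref{lem:steep} gives $u^\la(0)\succeq v_{\eps,\nu}(0)$, and hence $u^\la(1)\succeq v_{\eps,\nu}(1)$. By \eqref{eq:upper}, \ref{O5} and \ref{P2}, the family $u^\la(1)$, $\la\to\infty$, is relatively compact in $L^1\cap L^\infty$ up to shifts. Any limit point $V$ satisfies $V\preceq F$ and $V\succeq v_{\eps,\nu}(1)$. Letting $\nu\to\infty$ and then $\eps\to0$, we get $V\succeq F$. By \ref{O4}, $V$ is a shift of $F$.

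\textit{Step 3. Position.} As in the last step of the proof of Theorem~\ref{thm:sub}, Lemma~\ref{lem:limit} yields
\begin{gather*}
\sqrt t\,u\bigl(t,X(t)+\sqrt t\,\cdot\bigr)\to F(y_M+\cdot),\\
X(st)-X(t)=y_M(\sqrt s-1)\sqrt t+o(\sqrt t),
\end{gather*}
uniformly in $s\in[1,2]$. Summation over dyadic intervals gives $X(t)=y_M\sqrt t+o(\sqrt t)$. This proves statement~1.

\textit{Step 4. Critical mass.} Let $M=M_*$. For small $c$ we have $u_0\succeq W_c$, hence $u(t)\succeq W_c$ and $\|u(t)\|\ge\|W_c\|$. Under the additional assumption, Lemma~\ref{lem:steep} also gives $W_{c'}\succeq u_0$ for large $c'$. Then $W_c\preceq u(t)\preceq W_{c'}$ for all $t$, and statement~2 follows from \ref{O1} and \ref{O5}.
\end{proof}

\subsection{Masses above the critical one}

\begin{proposition}\label{prop:blowup}
If $M>M_*$ and \eqref{as:steep} holds, then $T<\infty$.
\end{proposition}

\begin{proof}
Choose $c$ with $u_0\succeq W_c$, and let $v$ be the solution with the datum \eqref{eq:plateau}. By Lemma~\ref{lem:plateau}, Theorem~\ref{thm:comp} and \ref{O1}, we have $\|u(t)\|\ge\|v(t)\|$. So it suffices to show that $v$ blows up in finite time.

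Suppose that $v$ is global. The function $\|v(t)\|$ is continuous and nondecreasing. It is unbounded, since otherwise Lemma~\ref{lem:mono} would produce a wave of mass $M\ne M_*$. We will obtain such a wave from a rescaling of $v$ instead.

\textit{Step 1. Rescaling.} Let $\tau_j$ be the first time when $\|v\|=2^j$. Since $\tau_j\to\infty$, there are infinitely many $j$ with $\tau_{j+1}-\tau_j\ge j^{-2}$. For such a large $j$, set
\[
w(t,x):=2^{-j}v(\tau_j+4^{-j}t,2^{-j}x),\qquad 0\le t\le S:=4^jj^{-2}.
\]
Then $1\le\|w(t)\|\le2$. Below, $X$ is the boundary of $w$, we write $y:=x-X(t)$, and constants do not depend on $j$. By \ref{O2} applied to $v(t)\succeq W_c$, the boundary of $v$ is locally bounded, and the moments of $v(t)$ about its boundary are bounded uniformly in $t$. Hence
\begin{equation}\label{eq:moments}
\int y^2w\,dx\le C4^j,\qquad\int y^3w\,dx\le C8^j .
\end{equation}
For $t\le S-1$ and $s=1/10$, \ref{P1} gives
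\[
1\le\|w(t+s)\|\le e^{4s}\Bigl(\tfrac12+2(4\pi s)^{-1/2}\bigl|\{w(t)>\tfrac12\}\bigr|\Bigr).
\]
Since $e^{4s}<2$, there is $b>0$ such that $|\{w(t)>\frac12\}|\ge b$. Therefore,
\begin{equation}\label{eq:core}
\int w^3\,dx\ge\frac b8,\qquad\int yw^3\,dx\ge\frac{b^2}{16},\qquad t\le S-1 .
\end{equation}

\textit{Step 2. The boundary stays close to the maximum.} Let $\alpha(t):=\inf\{w(t)>\frac12\}$. By \ref{O2} applied to $w(t')\succeq w(t)$, $t'>t$, the gap $\alpha(t)-X(t)$ is nonincreasing. We claim that it is bounded by a constant at the time $K:=32M/b$.

Shift a maximum point of $w(0)$ to the origin, so that $w(0,x)\le M/|x|$. By \ref{P1}, there is a constant $r$ such that $\{w(t)>\frac12\}\subset[-r,r]$ for $t\le K$. Suppose that the gap at time $K$ exceeds $L>2r$. Then $X(t)<r-L$ on $[0,K]$. Take a smooth $\chi$ with values in $[0,1]$, equal to $0$ on $(-\infty,r-L]$ and to $1$ on $[-r,\infty)$, such that $\|\chi''\|\le C(L-2r)^{-2}$. It vanishes on the support of $\mu$, so
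\[
\frac d{dt}\int\chi w\,dx\ge\frac b8-M\|\chi''\|\ge\frac b{16}
\]
if $L$ is a large enough constant. Then $\int\chi w(K)\,dx\ge2M$, which is impossible. The claim is proved.

Let $m(t)$ be a maximum point of $w(t)$. Since $|\{w>\frac12\}|\le2M$, we have $0\le m-X\le L+2M$ for $t\ge K$. Unimodality gives $|x-m|\,w\le M$, and hence
\begin{equation}\label{eq:second}
\int y^2w^3\,dx\le2M^3+8M(L+2M)^2,\qquad t\ge K .
\end{equation}

\textit{Step 3. The tail carries no mass in the limit.} Let $\bar x(t)$ be the center of mass of $w(t)$. Set
\[
d:=\bar x-X=\frac1M\int yw\,dx,\qquad Q:=\int(x-\bar x)^2w\,dx .
\]
The measure $\mu_t$ has mass $\int w^3\,dx$ and is carried by $\{x\le X(t)\}$, where $(x-\bar x)^2\ge d^2$. So \eqref{eq:weak}, \eqref{eq:core} and \eqref{eq:second} give, for a.a. $t\in[K,S-1]$,
\begin{equation}\label{eq:virial}
Q'\le2M+\int(y^2-2dy)\,w^3\,dx\le C-\frac{b^2}8\,d .
\end{equation}
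Since $Q\le\int y^2w\,dx$, \eqref{eq:moments} and the Cauchy--Schwarz inequality imply
\[
0\le Q\le C\min\bigl\{4^j,\,8^{j/2}\sqrt d\,\bigr\}.
\]
Averaging \eqref{eq:virial} over $[K,S/3]$, we find $t_1\le S/3$ with $d(t_1)\le C+C4^j/S\le Cj^2$. Then $Q(t_1)\le Cj8^{j/2}$. Averaging again, over $[t_1,2S/3]$, we find $t_2\le2S/3$ with
\[
d(t_2)\le C+Cj8^{j/2}/S=C+Cj^32^{-j/2}\le C' .
\]

\textit{Step 4. Passage to the limit.} The functions $w(t_2,X(t_2)+\cdot)$ are unimodal, bounded by $2$ and supported in $[0,\infty)$, and their first moments are bounded. Along a subsequence of $j$, they converge in $L^1$ to a function of mass $M$. Since $S-t_2\to\infty$, Lemma~\ref{lem:limit} shows that this function generates a global solution $w_\infty\le2$. Moreover, $w_\infty(t+h)\succeq w_\infty(t)$ for all $t,h\ge0$. Lemma~\ref{lem:mono} with $g=w_\infty(1)$ gives a traveling wave of mass $M\ne M_*$. This contradicts Theorem~\ref{thm:exist}.
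\end{proof}

The next statement completes the proof of Theorem~\ref{thm:crit}. Its first step is a form of the nondegeneracy of blow-up of Giga and Kohn \cite{GK}.

\begin{proposition}\label{prop:typeII}
Every solution with $T<\infty$ satisfies \eqref{eq:typeII}.
\end{proposition}

\begin{proof}
Suppose, on the contrary, that $\|u(t)\|\le C_0(T-t)^{-1/2}$. By \eqref{eq:ode}, we also have $\|u(t)\|\ge(2(T-t))^{-1/2}$. For large $j$, set
\[
t_j:=T-4^{-j},\qquad\eps:=\tfrac14e^{-3C_0^2},\qquad E_j:=\{x\mid u(t_j,x)\ge\eps2^j\}.
\]
The sets $E_j$ are compact and nonempty.

\textit{Step 1. A point of concentration.} We claim that, for some $K$ independent of $j$, each $x'\in E_{j+1}$ lies within the distance $K2^{-j}$ of $E_j$. The function $w(t,x):=2^{-j}u(t_j+4^{-j}t,x'+2^{-j}x)$ is bounded by $2C_0$ for $t\le3/4$, and $w(3/4,0)\ge2\eps$. Suppose that $w(0,\cdot)<\eps$ on $[-K,K]$. For large $K$, \ref{P1} gives $w\le2e^{3C_0^2}\eps=\frac12$ on $[0,3/4]\times[-K/2,K/2]$. On this rectangle, $\partial_tw\le\partial_x^2w+w/4$. By the maximum principle, $w(3/4,0)\le e^{3/16}\eps+o(1)$ as $K\to\infty$, which is less than $2\eps$. This proves the claim.

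By compactness, there is a sequence $z_j\in E_j$ with $|z_{j+1}-z_j|\le K2^{-j}$. Let $z_*$ be its limit, so that $|z_j-z_*|\le2K2^{-j}$. By \ref{P2} applied to the rescaled solutions, there is $b>0$ such that
\begin{equation}\label{eq:conc}
\int_{|x-z_*|\le(2K+1)2^{-j}}u(t_j,x)\,dx\ge b\qquad\text{for all large }j .
\end{equation}

\textit{Step 2. A part of this mass escapes to the right.} Set
\[
m:=\sup_{x>z_*}\liminf_{t\to T}U(t,x).
\]
Given $\eta>0$, fix $x'>z_*$ such that $U(t,x')\ge m-\eta$ for $t$ close to $T$. By \eqref{eq:conc}, for large $j$,
\[
U(t_j,x)\ge(m-\eta)\1_{x\le x'}+b\,\1_{x\le z_*-(2K+1)2^{-j}} .
\]
We apply the second part of \ref{P1} on $[t_j,t]$ and let $t\to T$. This gives
\[
\liminf_{t\to T}U(t,z_*+2^{-j})\ge m-\eta+b'-o(1),\qquad j\to\infty,
\]
where $b'>0$ depends on $b$ and $K$ only. For $\eta<b'$ and large $j$, the right-hand side exceeds $m$. This contradicts the definition of $m$.
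\end{proof}

\end{document}
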